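# QUANTUM RELAXATION OF A STRONG LOCAL VIBRATION: THE EXACT DECAY LAW AND THE STRUCTURE OF THE JUMP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-phonon decay of a local vibration that contains $N\gg1$ quanta. The mode and the phonons are both quantized, the mode may be anharmonic, and the temperature is arbitrary. No mean-field, rotating-wave or Markov approximation is made. We prove that in every range of parametric stability the energy obeys a nonperturbative rate equation on the time scale of the lifetime. At a critical energy above which stability is lost, this rate diverges, and we find the law that replaces it. The relaxation jump lasts a time of order $N^{1/3}$ and releases a random number of quanta of order $N^{2/3}$. Its distribution is given by a stochastic equation without free parameters. As an example we treat a mode coupled to narrow optical bands.

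## 1. Introduction

A local vibration above the phonon spectrum can lose its energy by emitting pairs of phonons. At large amplitude it modulates the neighbouring force constants strongly, and the golden rule no longer applies.

Hizhnyakov and Nevedrov [1,2] gave a nonperturbative theory of this process. They treated the mode as a classical drive, computed the emitted power with fast oscillating terms neglected, and imposed energy balance. Their rate diverges at certain critical energies, as $|t-t_c|^{-1/2}$ in time, which they interpreted as a relaxation jump. Hizhnyakov [3] then quantized the mode and included its own anharmonicity. Keeping two adjacent levels and the rotating-wave terms, he found the same divergence. The theory was extended to higher orders [4] and used to interpret the hot luminescence of solid xenon [5].

For a prescribed periodic drive, exact Floquet formulas for the power are known [6]. Whether such a power determines the lifetime of a quantized vibration is still discussed for breathers and oscillons [7]. The standard limit theorems do not settle this, since they assume fixed times [8] or weak coupling [9]. Depletion of a quantized pump has recently been computed for three discrete modes [10], and threshold fluctuations are known for an externally driven damped oscillator [11].

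Here we start from the Schrödinger equation for the mode and the phonon continuum and obtain two results.

- In a stable range of energies, the balance equation with the full Floquet power is exact for $N\to\infty$, up to times of order $N$ (Section 3). The initial state may be a single vibrational level, whose mean displacement does not oscillate at all.
- At a critical energy with the stable range below it, the balance equation fails. The energy converges instead to a universal random process, whose scales we compute (Section 4).

The method combines the joint measurement of position and momentum of Arthurs and Kelly [12] with the Koopman–van Hove form of classical–quantum dynamics [13]. We add a truncated back-reaction, which allows comparison with the true dynamics over long times. The exponents $1/3$ and $2/3$, and a closely related diffusion, are known from near-critical epidemics [14].

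## 2. General theory

### The model

Let $\hat h=P^2/2+U(Q)$ be the Hamiltonian of the mode, and let $\sqrt\hbar\,q$ be the vector of the finitely many lattice displacements coupled to it. The total Hamiltonian, divided by $\hbar$, is

$$\mathcal H=\hat h/\hbar+L+\tfrac12\,q\cdot W(Q)\,q. \tag{1}$$

Here $L$ generates the free motion of the phonons and $W$ is a real symmetric matrix. The model of [1] has harmonic $U$ and $W=wQ$.

We assume that $U$ and $W$ are smooth, and that $U''$, $W'$ and their derivatives are bounded. We also assume $U(0)=0$, $U\ge cQ^2$, and $QU'(Q)>0$ for $Q\neq0$. The results hold for every self-adjoint extension of (1). We let $\hbar\to0$ at fixed energy, so that $N\sim1/\hbar$ while the modulation of the force constants stays finite. The occupation numbers $\bar n(\omega)=(e^{\omega/\Theta}-1)^{-1}$, $\Theta\ge0$, are fixed.

We represent the thermal state as a Fock vacuum $|0\rangle$ [15]. The free displacement $q^0(t)=e^{itL}qe^{-itL}$ is the sum of a destruction part $q^-(t)$ and a creation part $q^+(t)$. Put

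$$G(t)=i[q^0(t),q^\top],\qquad G(\omega)=\int_0^\infty G(t)e^{i\omega t}dt,\qquad \rho(\omega)=\operatorname{Im}G(\omega).$$

We assume that the phonon spectrum is bounded and that, for some $\beta\in(0,1)$,

$$\langle q^0(t)q^\top\rangle_0=\frac1\pi\int\rho(\omega)\,[1+\bar n(\omega)]\,e^{-i\omega t}d\omega=O\big((1+|t|)^{-1-\beta}\big). \tag{2}$$

The square-root Van Hove singularities of a three-dimensional crystal give $\beta=1/2$. The state of the system is $\Psi(t)=e^{-it\mathcal H}(\psi\otimes|0\rangle)$.

### Phonons driven by a classical orbit

Let $Q_E(t)$ be the classical motion of energy $E$ that starts at the right turning point, and let $\Omega(E)$ be its frequency. Write $W_E(t)=W(Q_E(t))=\sum_mW_me^{-im\Omega t}$, so that $W_m=W_{-m}$. If the drive starts at the moment $\theta$ of this motion, the displacement is

$$q(t)=q^0(t)-\int_0^tR_E(\theta+t,\theta+s)\,W_E(\theta+s)\,q^0(s)\,ds. \tag{3}$$

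Here $R_E=(1+GW_E)^{-1}G$, with products understood as compositions of causal kernels. Introduce the block matrices $\mathsf V=(W_{m-m'})$ and $\mathsf G(\omega)=\operatorname{diag}G(\omega+m\Omega)$, and put

$$\Delta_E(\omega)=\det(1+\mathsf G\mathsf V),\qquad \mathsf T(\omega)=-\mathsf V(1+\mathsf G\mathsf V)^{-1}. \tag{4}$$

The determinant exists because $G(\omega)=O(\omega^{-2})$. We call $E$ *stable* if $\Delta_E$ has no zero with $\operatorname{Im}\omega\ge0$.

On a compact interval of stable energies,

$$|R_E(t,s)|\le C(1+t-s)^{-1-\beta}. \tag{5}$$

To see this, cut the time axis into periods. A causal periodic kernel becomes a sequence of bounded kernels on one period, and composition becomes convolution. The generating function of $1+GW_E$, in the variable $e^{2\pi i\omega/\Omega}$, has the matrix $1+\mathsf G\mathsf V$. At $\omega=i\infty$ it is an invertible Volterra operator.

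We use Wiener's lemma for coefficients in a Banach algebra [16]. Near a point where an absolutely convergent Fourier series is invertible, its inverse agrees with such a series. A function that agrees with such a series near every point has absolutely summable coefficients.

Thus the coefficients $J_k$ of $(1+GW_E)^{-1}$ are summable, uniformly in $E$ by continuity. Differentiating the generating function gives

$$k\|J_k\|\le C\sum_{k_1+k_2+k_3=k}\|J_{k_1}\|(1+k_2)^{-\beta}\|J_{k_3}\|.$$

Hence $\|J_k\|\le Ck^{-1-\beta}+Ck^{-\beta}\sup_{k'\ge k/3}\|J_{k'}\|$, and finitely many iterations give (5).

By (5), the covariance of $q(t)$ tends uniformly to a periodic function $\Sigma$, continuous in the phase-space point of the mode. The mean absorbed power is $\hbar\mathcal P(E)$, where $\mathcal P=\tfrac12\overline{\operatorname{tr}\dot W\Sigma}$. It equals

$$\mathcal P(E)=\frac1\pi\sum_{m\ge1}m\Omega\int\operatorname{tr}\big[\mathsf T_{m0}^*\,\rho(\omega+m\Omega)\,\mathsf T_{m0}\,\rho(\omega)\big]\,\big[\bar n(\omega)-\bar n(\omega+m\Omega)\big]\,d\omega. \tag{6}$$

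Indeed, an incoming wave of frequency $\omega$ produces a force with harmonics $\mathsf T_{m0}$ and a displacement with harmonics $\mathsf U_m=\delta_{m0}+G(\omega+m\Omega)\mathsf T_{m0}$. The mean product of force and velocity is

$$\frac1\pi\sum_m\int(\omega+m\Omega)\operatorname{Im}\operatorname{tr}[\mathsf T_{m0}^*\mathsf U_m\rho(\omega)]\,[1+\bar n(\omega)]\,d\omega.$$

The part proportional to $\omega$ vanishes, because $\sum_m\mathsf T_{m0}^*\mathsf U_m=-\mathsf U^*\mathsf V\mathsf U$ is Hermitian. Combining $m$ with $-m$ and using $\mathsf T^\top=\mathsf T$ gives (6).

Formula (6) is of the type found in [6], and each of its terms is nonnegative. For a harmonic mode with scalar $W=wQ$, keeping only two harmonics reduces $\Delta_E$ to $1-w^2E\,G(\omega)G(\omega-\Omega)/2\Omega^2$. This is the denominator found in [1].

### A comparison dynamics

We use one construction in two regimes.

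- *Stable regime:* $\ell=1$, $\hat e=\hat h$, and $\mathcal I$ is a compact interval of positive stable energies.
- *Critical regime:* $\ell=\hbar^{-1/6}$, $\hat e=\ell^2(\hat h-E_c)$, and $\mathcal I=\{E:\ell^2|E-E_c|\le\Lambda\}$. The energy $E_c$ is specified in Section 4, and $\Lambda$ is large and fixed.

In both regimes we put $\epsilon=\hbar\ell^4$ and keep $\tau=\epsilon t$ bounded. Constants $C$ do not depend on $\hbar$ or $\Lambda$. Limits are taken at fixed $\Lambda$, and $O(\hbar^\infty)$ means smaller than every power of $\hbar$.

Add an idle oscillator with $[\xi,\eta]=i\hbar$, in the ground state $|o\rangle$ of $\xi^2+\eta^2$. The operators $z_1=Q+\xi$ and $z_2=P-\eta$ commute, and $[z_1,\eta]=[z_2,\xi]=i\hbar$. With $h(z)$ the classical energy, define

$$\mathcal H_0=\hbar^{-1}\big[h(z)+z_2\eta-U'(z_1)\xi\big]+L+\tfrac12q\cdot W(z_1)q. \tag{7}$$

Under $\mathcal H_0$ the point $z$ obeys Newton's equation exactly, and the phonons obey (3).

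We now truncate $\mathcal H-\mathcal H_0$. Take $\varsigma\in C_c^\infty$ with $\varsigma(v)=v$ for $|v|\le1$. Put $\delta=\hbar^{9/20}$ and $M=\ell\hbar^{-1/20}$, and let

$$\tilde\xi=\delta\varsigma(\xi/\delta),\qquad\tilde\eta=\delta\varsigma(\eta/\delta),\qquad\tilde q_j=M\varsigma(q_j/M).$$

With $\vartheta$ the projection on $h(z)\in\mathcal I$, define

$$B=\vartheta\Big\{\frac{\tfrac12\tilde\eta^2+U(z_1-\tilde\xi)-U(z_1)+\tilde\xi U'(z_1)}\hbar+\tfrac12\tilde q\cdot\big[W(z_1-\tilde\xi)-W(z_1)\big]\tilde q\Big\}\vartheta. \tag{8}$$

Without $\vartheta$ and the tildes, this is exactly $\mathcal H-\mathcal H_0$.

The operator $B$ is bounded, and $\tilde{\mathcal H}=\mathcal H_0+B$ commutes with $\vartheta$. Let $\phi(t)$ evolve under $\tilde{\mathcal H}$ from the normalized vector $\vartheta(\psi\otimes|o\rangle\otimes|0\rangle)$. Brackets $\langle\cdot\rangle_t$ denote expectations in $\phi(t)$. All moments of the phonon number are finite at finite times, because the interaction has bounded $q$-derivatives of order two and higher.

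The operator $e^{ik\cdot z}$ shifts $\xi$ and $\eta$ by $O(\hbar|k|)$, and $\hbar M^2\le\delta$. Therefore, for smooth $c(z)$,

$$\|[B,c(z)]\|\le C\delta\|c\|_{C^4},\qquad\|\partial_q^jB\|\le C\delta M=C\ell\hbar^{2/5}\quad(j\ge1). \tag{9}$$

### Estimates for the phonon field

By a *field* $\Phi$ we mean an operator linear in the phonon operators, with coefficients that may depend on $z$. Let $\|\Phi\|$ be the sum of the one-particle norms of its two parts, maximized over $h(z)\in\mathcal I$.

In the state $\phi(s)$, the point $z$ and the phonon amplitudes have a joint Husimi probability distribution. Its moments are the antinormally ordered expectations. Fix $K=50$ or $100$, and let $|\Phi|_t$ be $\|\Phi\|$ plus the supremum over $s\le t$ of the $L^{2K}$ norm of $\Phi$ in this distribution. This is a seminorm. Antinormal ordering and Hölder's inequality give, for $j\le K$,

$$\|\Phi_1\cdots\Phi_j\phi(t)\|\le C\prod_i|\Phi_i|_t,\qquad|\Phi|_t\le C\|\Phi\|+C\sup_{s\le t}\|\Phi^K\phi(s)\|^{1/K}. \tag{10}$$

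The quantity to be bounded is $\mu_t=\ell+\max_j|q_j|_t$.

For a destruction operator $a$ that does not depend on $z$, put $\operatorname{mem}a=\int_0^\infty|[a,q^0(-s)]|\,ds$. This measures its past contact with the centre. We claim that

$$\|a\phi(t)\|\le C\mu_t\operatorname{mem}a,\qquad|a|_t\le C\|a\|+C\mu_t\operatorname{mem}a. \tag{11}$$

Let $a_s=e^{isL}ae^{-isL}$, and let $V$ be the $q$-dependent interaction in $\tilde{\mathcal H}$. Since $a_t\phi(0)=0$, Duhamel's formula gives

$$\|a^k\phi(t)\|\le\int_0^t\|[a_s^k,V]\phi(t-s)\|\,ds.$$

The case $k=1$ is the first claim. For $k=K$, expand the commutator in derivatives of $V$. By (9) and (10), the finite number $S=\sup_{s\ge0}|a_s|_t$ satisfies $S^K\le C\|a\|^K+C\mu_tS^{K-1}\operatorname{mem}a$. This proves the second claim. In particular, by (2),

$$|q^\pm(s)|_t\le C+C(1+s)^{-\beta}\mu_t\qquad(s\ge0). \tag{12}$$

Now take $T=\hbar^{-\alpha}$ with small $\alpha>0$. Call a field *regular* if it has the form $c_0(z)\cdot q^0(s_0)+\int_0^{2T}c(s,z)\cdot q^0(s)\,ds$, with $s_0\geq0$, and its coefficients and their $z$-derivatives are bounded by powers of $T$. Write $\Phi^{(s)}=e^{is\mathcal H_0}\Phi e^{-is\mathcal H_0}$.

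The fields used below stay regular for $s\le T$. This follows by differentiating (3): the derivatives of a periodic flow grow polynomially, and $R_E$ is bounded over such times. In the critical regime the latter bound comes from (23).

By (9), (10) and (12), a product of $j\le K$ regular fields satisfies

$$\|[B,\Phi_1\cdots\Phi_j]\phi(t)\|\le\hbar^{2/5}T^C\mu_t^j. \tag{13}$$

Only finitely many exponents $C$ occur. We fix $\alpha$ so that all these powers of $T$ are below $\hbar^{-1/40}$. Then $\hbar^{2/5}T^C=o(\hbar^{1/3})$.

Apply Duhamel's formula to $\Phi^K$ over the last $T$ units of time, or back to time zero if that is shorter. With (10) and (13) this gives

$$|\Phi|_t\le C|\Phi^{(T)}|_t+C\sup_{s\le T}\|\Phi^{(s)}\|+o(1)\mu_t. \tag{14}$$

### Return to the true dynamics

For smooth real $F$ that selects energies in the interior of $\mathcal I$, put $\Pi_F=F(\hat e)\otimes|o\rangle\langle o|$. We need two standard semiclassical facts [17]:

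- The range of $\Pi_F$ is localized, up to $O(\hbar^\infty)$, where $|\xi|,|\eta|\le\delta$ and $h(z)$ is within $\delta$ of the selected energies. The natural width of these three quantities is $\hbar^{1/2}\ll\delta$.
- $[\Pi_F,c(z)]=O(\hbar^{1/2})$, with a constant that involves finitely many derivatives of $c$.

Put $\dot W=z_2W'(z_1)$. Expanding $[W(Q),F(\hat e)]$ to first order in $[W(Q),\hat e]=O(\hbar\ell^2)$ gives

$$i[\mathcal H,\Pi_F]=-\frac{\epsilon}{2\ell^2}\sum_{jk}\big(\Pi_{F'}\dot W_{jk}+o(1)\big)q_jq_k, \tag{15}$$

with $o(1)$ in operator norm.

Suppose that $\mu_t=O(\ell)$. Then $\||q|^21_{|q|>M}\phi\|=O(\ell^2\hbar^{(K-2)/20})$, so none of the truncations in (8) matters:

$$\|\Pi_F(\mathcal H-\tilde{\mathcal H})\phi(t)\|=o(\hbar). \tag{16}$$

The same holds if $\phi$ is multiplied by two regular fields, or by the Weyl operators of Section 4.

Let $0\le\chi\le1$ be a cutoff equal to one near the limiting initial value of $\hat e$, with $|\chi'|\le C$. Differentiate $\langle\Psi\otimes o|\Pi_\chi|\phi\rangle$, and use (15), (16) and the Schwarz inequality $\|\Pi_{\chi'}q_jq_k\phi\|^2\le C\mu_t^4\|\Pi_{\chi'}\phi\|$. The result is

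$$\big|\langle\Psi(t)\otimes o|\Pi_\chi|\phi(t)\rangle-1\big|\le o(1)+C\frac{\mu_t^2}{\ell^2}\,\epsilon\int_0^t\|\Pi_{\chi'}\phi(s)\|^{1/2}ds. \tag{17}$$

When the right side is small, $\phi(t)$ is close to $\Psi(t)\otimes|o\rangle$ in norm. In this argument $\mathcal H$ acts only on $\Pi_\chi\phi$, on which all its self-adjoint extensions agree.

## 3. Relaxation in a stable range of energies

**Relaxation law.** *Let $\mathcal I\subset(0,\infty)$ be a compact interval of stable energies on which $\mathcal P>0$. Suppose that the distribution of $\hat h$ in $\psi$ tends to a point $E_0$ in the interior of $\mathcal I$. Let*

$$\frac{d\mathcal E}{d\tau}=-\mathcal P(\mathcal E),\qquad\mathcal E(0)=E_0. \tag{18}$$

*As long as $\mathcal E(\tau)$ remains in the interior of $\mathcal I$, the distribution of $\hat h$ in $\Psi(\tau/\hbar)$ tends to the point $\mathcal E(\tau)$.*

We first bound the displacements. By (3), (5) and (12),

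$$\|q^{(s)}\|\le C,\qquad|q^{(T)}|_t\le C+CT^{-\beta}\mu_t.$$

Then (14) gives $\mu_t\le C+o(1)\mu_t$, so $\mu_t\le C$. Equations (15) and (16) now give

$$\frac d{d\tau}\langle\Pi_F\rangle_t=-\tfrac12\langle\Pi_{F'}\,q\cdot\dot Wq\rangle_t+o(1). \tag{19}$$

For $t\ge T$ we express the right side through the state at time $t-T$. By (13), (15) and (16), this replaces $q\cdot\dot Wq$ by $(q\cdot\dot Wq)^{(T)}$ and leaves $\Pi_{F'}$ unchanged, up to $o(1)$.

By (5) and (11), the destruction part of $q^{(T)}$ applied to $\phi(t-T)$ has norm $O(T^{-\beta})$. The field $q^{(T)}$ commutes with $\Pi_{F'}$ up to $O(\hbar^{1/2}T^C)$ on the vectors involved. After normal ordering only the contraction survives, and it tends to $\Sigma$. The right side of (19) is therefore $-\tfrac12\langle\Pi_{F'}\operatorname{tr}(\dot W\Sigma)(z)\rangle_t+o(1)$.

For fixed $s$ and continuous $c$, (9) gives $\langle\Pi_{F'}c(z)\rangle_{t+s}=\langle\Pi_{F'}c(z^{(s)})\rangle_t+o(1)$. Under an integral over $\tau$ we may thus replace a function of $z$ by its average over the orbit. We obtain

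$$\langle\Pi_F\rangle_{\tau/\hbar}-\langle\Pi_F\rangle_{t=0}=-\int_0^\tau\langle\Pi_{\mathcal PF'}\rangle_{\tau'/\hbar}\,d\tau'+o(1).$$

Every limit of the energy distribution therefore solves the transport equation of (18). The functions $F_0(\tau+\int_{E_0}^EdE'/\mathcal P(E'))$ are continuously differentiable and have constant expectation. Taking $F_0$ concentrated near zero shows that all the mass stays at $\mathcal E(\tau)$.

Finally, choose $\chi=1$ near the whole trajectory. The right side of (17) tends to zero, so the conclusion holds for $\Psi$. This completes the proof.

The phase of the vibration never had to be definite. The law therefore covers vibrational eigenstates, and wave packets that spread over the whole orbit long before they decay.

## 4. Relaxation jump at a critical energy

Suppose that the only zeros of $\Delta_{E_c}$ with $\operatorname{Im}\omega\ge0$ are $\pm\nu+m\Omega$, where $0<\nu\le\Omega/2$. Suppose that $\rho$ is analytic at these points and that the zeros are simple. Put $n=1$ if $\nu=\Omega/2$, and $n=2$ otherwise. In the second case the two phonons of a pair have different frequencies.

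The zero continues to a smooth complex function $\nu(E)$. Put $\kappa=d\operatorname{Im}\nu/dE$ at $E_c$, and $\nu_m=\nu+m\Omega$. Let $(u_m)$ be the null vector of $1+\mathsf G(\nu)\mathsf V$, and write

$$u(t)=\sum_mu_me^{-i\nu_mt},\qquad f(t)=-W_E(t)u(t)=\sum_mf_me^{-i\nu_mt}.$$

For $n=1$ choose $u(t)$ real. At $E_c$, put $\rho_m=f_m^*\rho(\nu_m)f_m$ and

$$Z=\sum_mf_m^\top G'(\nu_m)f_m,\qquad p=\frac1n\sum_m\nu_m\rho_m,\qquad D=\frac n{|Z|^2}\sum_m[1+2\bar n(\nu_m)]\rho_m. \tag{20}$$

The zero is simple, so $Z\ne0$. The sums for $p$ and $D$ have nonnegative terms. We assume $p>0$, which means that the critical solution radiates, and then $D>0$. We also assume $\kappa>0$, so that the stable range lies below $E_c$. This is the sign at the lowest critical energy of the model of [1] whenever $\kappa\neq0$. Define

$$t_*=(\hbar\kappa pD)^{-1/3},\qquad E_*=1/(\kappa t_*). \tag{21}$$

**Law of the jump.** *Suppose that the distribution of $(\hat h-E_c)/E_*$ in $\psi$ tends to a point $y\in\mathbb R$. Then for every $s\ge0$ its distribution in $\Psi(st_*)$ tends to that of $Y_s$, where*

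$$dX_s=Y_sX_s\,ds+d\mathcal W_s,\qquad dY_s=-|X_s|^2ds,\qquad X_0=0,\quad Y_0=y, \tag{22}$$

*and $\mathcal W$ is a standard Brownian motion in $\mathbb R^n$.*

To prove this we isolate the slow phonon amplitude, bound its moments, and derive its Fokker–Planck equation.

### The slow amplitude

Near $\nu$, the matrix $(1+\mathsf G\mathsf V)^{-1}\mathsf G$ has the principal part $-u_mu_{m'}^\top/[Z(\omega-\nu)]$. Subtracting the poles and applying Wiener's lemma gives

$$R_{E_c}(t,s)=\operatorname{Re}\Big[\frac{in}Zu(t)u(-s)^\top\Big]+R_1(t,s),\qquad|R_1(t,s)|\le r(t-s), \tag{23}$$

with $r$ bounded and integrable. For $E\in\mathcal I$ and $t-s\le T$, perturbation of the Volterra equation gives $R_E-R_{E_c}=O(\epsilon T^C)$.

Describe $z$ by its energy $E$ and the time $\theta$ since the turning point. Take smooth $\varphi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. With $\nu$ and $f$ taken at the energy $E$, define

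$$\mathcal X=\int_0^\infty\varphi(s/T)\,k(\theta,s)\cdot q^0(s)\,ds,\qquad k(\theta,s)=\frac{in}Ze^{-i\nu\theta}f(-\theta-s). \tag{24}$$

The function $k$ is periodic in $\theta$. Let $\Xi$ be the same integral with $\varphi(s/T)$ replaced by $-T^{-1}\varphi'(s/T)$. Both fields are regular, with $\|\mathcal X\|\le CT^{1/2}$ and $\|\Xi\|\le CT^{-1/2}$.

Since $(\partial_\theta-\partial_s)k=-i\nu k$, integration by parts gives

$$i[\mathcal H_0,\mathcal X]=-i\nu\mathcal X+\Xi-\Big[k(\theta,0)+W_E(\theta)\int_0^\infty\varphi(s/T)G(s)k(\theta,s)\,ds\Big]\cdot q.$$

Analyticity of $G$ at $\nu_m$ gives $\int_0^\infty\varphi(s/T)G(s)e^{i\nu_ms}ds=G(\nu_m)+O(\hbar^\infty)$. Up to this error, the bracket is proportional to $f(-\theta)+W_E(\theta)u(-\theta)=0$. Hence

$$i[\mathcal H_0,\mathcal X]=-i\nu(E)\mathcal X+\Xi+O(\hbar^\infty)\cdot q. \tag{25}$$

The field $\Xi$ acts as incoming noise. To apply (11), discard the harmonics $|m|>T$ and expand $e^{i\nu_m(E)s}$ around $E_c$. This is legitimate because $f_m$ decreases rapidly and $\epsilon T^2$ is a positive power of $\hbar$. We are left with summable functions of $z$ multiplying $z$-independent fields.

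The spectral density in (2) is smooth near $\pm\nu_m$. Hence $e^{\pm i\nu_ms}\langle q^0(s)q^\top\rangle_0$ has antiderivatives of every order that are $O(s^{-1-\beta})$ as $s\to+\infty$. Repeated integration by parts shows that the destruction parts $a$ of $\Xi$ and $\Xi^\dagger$ satisfy

$$\|a\phi(t)\|\le O(\hbar^\infty)\mu_t,\qquad|\Xi|_t\le C+O(\hbar^\infty)\mu_t. \tag{26}$$

The same estimate shows that, up to $O(\hbar^\infty)$, the phonon operators in $\Xi^{(s)}$ move freely for $0\le s\le T$. Thus (26) also holds for $\Xi^{(s)}$.

Let $\mathcal X^\sharp$ be (24) with a sharp cutoff at $s=T$. For $\mathcal X^\sharp-\mathcal X$ the integration by parts leaves a boundary term, and (11) gives $|\mathcal X^\sharp-\mathcal X|_t\le T^C+CT^{-\beta}\mu_t$.

Now put $\tilde u(\theta)=e^{i\nu\theta}u(\theta)$ and $\Phi=q-\operatorname{Re}[\tilde u(\theta)\mathcal X]$. By (3) and (23), up to a regular field of size $\epsilon T^C$,

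$$\Phi^{(T)}=q^0(T)-\int_0^TR_1W_Eq^0\,ds+\operatorname{Re}\big[\tilde u(\theta+T)\big(e^{-i\nu T}\mathcal X^\sharp-\mathcal X^{(T)}\big)\big].$$

The first two terms have seminorm at most $C+o(1)\mu_t$, by (12). The last has seminorm at most $T^C+o(1)\mu_t$, by (25), (26) and the bound on $\mathcal X^\sharp-\mathcal X$. Since $T^C=o(\ell)$, (14) yields

$$\big|q-\operatorname{Re}[\tilde u(\theta)\mathcal X]\big|_t=o(1)\mu_t. \tag{27}$$

### Bound on the moments

Put $\sigma_t=\ell+\sup_{s\le t}\|\mathcal X^K\phi(s)\|^{1/K}$. By (10) and (27), $\mu_t+|\mathcal X|_t\le C\sigma_t$.

Differentiate $\langle\mathcal X^{\dagger K}\mathcal X^K\rangle_t$, using (13), (25) and $|\operatorname{Im}\nu|\le C\Lambda\epsilon$. The terms without $\Xi$ are at most $C\Lambda\epsilon\,\sigma_t^{2K}$. We estimate the terms with $\Xi$ in two passes.

First take $K=100$. By (26) they are at most $C\sigma_t^{2K-1}+O(\hbar^\infty)\sigma_t^{2K}$. Gronwall's inequality gives the rough bound $\sigma_t=O(1/\epsilon)$.

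Now take $K=50$. Move the destruction part of $\Xi$ to the right and its creation part to the left. The terms in which they reach the state are $O(\hbar^\infty)$, by (26) and the rough bound. Each contraction is at most $\|\Xi\|\|\mathcal X\|\le C$, so the other terms are at most $C\sigma_t^{2K-2}\le C\epsilon\sigma_t^{2K}$. Gronwall's inequality gives

$$\mu_t+|\mathcal X|_t\le C\ell e^{C\Lambda}. \tag{28}$$

### The limiting equation

Put $x=\mathcal X/\ell$. Its two Hermitian components commute up to $O(\epsilon T)$. For $g\in C_c^\infty(\mathbb R^2)$, let $\hat g$ be the Weyl-ordered function of these components.

The operators $\hat g$ and $\Pi_F$ asymptotically commute and multiply like their symbols. The calculation below shows that $\langle\Pi_F\hat g\rangle$ has a bounded $\tau$-derivative for radial $g$. Along a subsequence it therefore tends to $\int Fg\,d\lambda_\tau$. Here $\lambda_\tau$ is a positive measure of mass at most one, which we regard as rotation invariant on $\mathbb R^n\times(-\Lambda,\Lambda)$. It has finite second moments by (28), and $\lambda_0$ is a unit point mass with $x=0$.

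The commutator of $B$ with $\hat g$ contributes $o(1)$ to the $\tau$-derivative, by (13). Three terms remain.

1. *Amplification.* The term $-i\nu\mathcal X$ in (25) rotates and dilates $x$. The rotation does not change $g$. The dilation gives $\kappa e\,F\,x\cdot\nabla g$.

2. *Noise.* The term $\Xi$ gives the symmetrized product of $\ell\,\Xi$ with $\widehat{\nabla g}$. Move the two parts of $\Xi$ to the state, using (26). Commuting with $\Pi_F$ costs $O(\hbar^{1/2}T^C/\epsilon)=o(1)$, so only contractions with $x$ remain. By (2) and $-\int_0^\infty\varphi\varphi'=\frac12$,
$$\tfrac12\langle\Xi\mathcal X^\dagger+\mathcal X^\dagger\Xi\rangle_0\to nD/2.$$
For $n=2$, $\langle\Xi\mathcal X+\mathcal X\Xi\rangle_0\to0$, because $\nu_m+\nu_{m'}\ne0$. For $n=1$, the fields $e^{i\Omega\theta/2}\mathcal X$ and $e^{i\Omega\theta/2}\Xi$ are Hermitian. In both cases we get $\frac D2F\,\nabla^2g$, with the Laplacian of $\mathbb R^n$.

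3. *Loss of energy.* By (15), (16) and (27), this term is $-\frac12F'g\,\operatorname{Re}(\tilde ux)\cdot\dot W\operatorname{Re}(\tilde ux)$. Its oscillating part is the derivative of a smooth function of $(\theta,x)$ along the fast motion $\dot\theta=1$, $\dot x=-i\nu x$. By (25), that part integrates over $\tau$ to $o(1)$. Since $u_m=G(\nu_m)f_m$, we have $\frac12\overline{u^*\dot Wu}=\sum_m\nu_m\rho_m$. The mean part is therefore $-p|x|^2F'g$.

For test functions $g(x,e)$ supported in $|e|<\Lambda$ we have thus shown

$$\frac d{d\tau}\int g\,d\lambda_\tau=\int\Big(\frac D2\nabla_x^2+\kappa e\,x\cdot\nabla_x-p|x|^2\partial_e\Big)g\,d\lambda_\tau. \tag{29}$$

Measure $\tau$, $e$ and $x$ in the units $\tau_*=(\kappa pD)^{-1/3}$, $1/(\kappa\tau_*)$ and $(D\tau_*)^{1/2}$. The operator in (29) then becomes the generator of (22).

It remains to identify $\lambda_\tau$ and remove $\Lambda$. Itô's formula gives

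$$d(Y^2+|X|^2)=n\,ds+2X\cdot d\mathcal W. \tag{30}$$

Hence $(1+Y^2+|X|^2)^{1/2}$ has bounded drift and bounded diffusion coefficient. The solution of (22) exists for all times and has Gaussian tails.

A variation of the initial data obeys $\frac d{ds}(2|\delta X|^2+\delta Y^2)=4Y|\delta X|^2$. Since $Y$ decreases and the drift is quadratic, all derivatives of the flow are bounded when $Y_0$ is bounded above. So, for $g\ge0$ supported in the strip, the solution $g_\tau$ of the backward equation has bounded derivatives there. It vanishes near the lower edge of the strip.

Multiply $g_\tau$ by a decreasing cutoff near the upper edge and insert it in (29). The derivative of the cutoff contributes a nonnegative term. It follows that $\lambda_\tau$ dominates the law of the diffusion in the strip. Since its mass is at most one, the two measures differ in total variation by at most $Ce^{-c\Lambda^2}$.

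Finally, take $\chi=1$ on $|e|\le\Lambda/2$. By (28), the upper limit of (17) is at most $Ce^{C\Lambda-c\Lambda^2}$. Letting $\hbar\to0$ and then $\Lambda\to\infty$ proves the law of the jump.

### Properties of the jump

**The rate is finite.** By (30), $\mathbb E(Y_s^2+|X_s|^2)=y^2+ns$. The limiting rate of energy loss is $(E_*/t_*)|X_s|^2$. It exceeds the rate in a stable range by a factor of order $N^{1/3}$.

**The square-root law is the tail of the jump.** Equation (30) gives $\int_0^s\mathbb E|X|^2=y-\mathbb EY_s=O(\sqrt s)$. Together with $\frac d{ds}\mathbb E|X|^2\le2|y|\,\mathbb E|X|^2+n$, this gives $\mathbb E|X_s|^2=O(\sqrt s)$. The martingale in (30) has variance $O(\sqrt s)$. Hence $Y_s/\sqrt{ns}\to-1$ in probability.

This provides a check of the constants. Near a pole, $\mathsf T_{mm'}\simeq-f_mf_{m'}^\top/[Z(\omega-\nu(E))]$. Also $\sum_m\rho_m=0$, because $\sum_mf_m^*u_m$ is real. Integrating the Lorentzian peaks in (6) gives, on the stable side and for either sign of $\kappa$,

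$$\mathcal P(E)\simeq\frac{npD}{2|\kappa(E-E_c)|}. \tag{31}$$

With (18) this gives $(E_c-E)^2=nE_*^2\,t/t_*$, in agreement with $Y_s^2\simeq ns$.

**Above $E_c$ the delay is short and random.** Fix $v>0$ and let $y\to+\infty$. At $s=(2y)^{-1}\ln(vy^3)$,

$$\frac{Y_s}y\to\frac{8-v\chi_n^2}{8+v\chi_n^2}\quad\text{in distribution}, \tag{32}$$

where $\chi_n^2$ is a chi-square variable with $n$ degrees of freedom.

To prove this, use $v=y^{-3}e^{2ys}$ as time, and put $\mathsf x=y^{1/2}e^{-ys}X$ and $\mathsf y=1-Y/y$. Then

$$\mathsf y(v)=\tfrac12\int_{y^{-3}}^v|\mathsf x|^2dv',\qquad\mathsf x(v)=\int_0^{ys}e^{-s'}d\mathcal W'_{s'}-\int_{y^{-3}}^v\frac{\mathsf y\,\mathsf x}{2v'}\,dv',$$

with $\mathcal W'$ a standard Brownian motion. The stochastic integral is almost surely bounded and tends to a Gaussian vector $\zeta$ with $|\zeta|^2=\chi_n^2/2$. Since $\mathsf y\ge0$, both $\mathsf x$ and $\mathsf y/v$ are bounded, and we may pass to the limit. The limiting system has the unique bounded solution

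$$\mathsf x=\frac{\zeta}{1+v|\zeta|^2/4},\qquad\mathsf y=\frac{v|\zeta|^2/2}{1+v|\zeta|^2/4},$$

which gives (32). For $n=2$ the same profile occurs in the three-mode problem [10].

The mode thus falls from $E_c+yE_*$ to $E_c-yE_*$ after a delay of order $t_*\,y^{-1}\ln y$. Using a stationary rate of the form (31) above $E_c$, as in [1,3], would give the much longer delay $t_*y^2/n$.

## 5. Local mode coupled to narrow optical bands

We now verify the assumptions for the optical density of states used in [1]. Let $U=Q^2/2$ and $W=wQ$, with one displacement $q$ and $w>0$. Take semicircular bands of half-width $b$, centred at $\nu_0$ and $1-\nu_0$, where $0<\nu_0\le\frac12$. For $\nu_0=\frac12$ there is a single band. Then

$$G(\omega)=\frac2b\sum_{\omega_0\in\{\nu_0,1-\nu_0\}}\Big[\mathsf k\Big(\frac{\omega+\omega_0}b\Big)-\mathsf k\Big(\frac{\omega-\omega_0}b\Big)\Big],\qquad\mathsf k(v)=v-\sqrt{v^2-1},$$

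with the branch $|\mathsf k|\le1$. Condition (2) holds with $\beta=\frac12$.

Put $A=w\sqrt{2E}/b$ and $\omega=\nu_0+bv$. By symmetry it suffices to consider $0\le\operatorname{Re}\omega\le\frac12$. There only the harmonics $m=0,-1$ are resonant, and the rest of $\mathsf G\mathsf V$ is $O(b)$ in trace norm. For bounded $A$ we get

$$\Delta_E(\omega)=1+A^2\mathsf k(v)^2+O(b).$$

This holds uniformly for $\operatorname{Im}v\ge0$, and also for the analytic continuation to $|v|<\frac12$.

The leading term has no zero with $\operatorname{Im}v\ge0$ when $A<1$. Near $A=1$ it has one simple zero, $v=\frac i2(A-1/A)$. By Rouché's theorem, for small $b$ the full determinant also has one simple zero there, and it crosses the real axis transversally. For $\nu_0=\frac12$, symmetry keeps this zero on the line $\operatorname{Re}\omega=\frac12$.

Thus there is a critical energy $E_c\simeq b^2/2w^2$, and all lower energies are stable. At $E_c$ the null vector is proportional to one with $f_0\simeq i$ and $f_{-1}\simeq1$. This gives $|Z|\simeq4/b^2$ and $\rho_0\simeq-\rho_{-1}\simeq2/b$. With $\mathcal N=1+\bar n(\nu_0)+\bar n(1-\nu_0)$, we find $\kappa\simeq b/2E_c$ and $pD\simeq b^2\mathcal N/2$.

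All assumptions of Section 4 hold. In terms of the critical number of quanta $N_c=E_c/\hbar$,

$$t_*\simeq\frac1b\Big(\frac{4N_c}{\mathcal N}\Big)^{1/3},\qquad\frac{E_*}\hbar\simeq\big(2\mathcal NN_c^2\big)^{1/3}, \tag{33}$$

with relative errors $O(b)$. Temperature shortens the jump and increases its size, but changes neither $E_c$ nor the scaled distribution.

## 6. Conclusion

We have derived the relaxation of a strong local vibration from the unitary dynamics of the mode and the phonons. In every stable range the energy follows (18), with the full Floquet power (6). This justifies the energy balance of [1–3] in such ranges, for an anharmonic mode in any initial state of sharp energy.

At a simple critical energy with the stable range below it, the balance equation is replaced by (22). The lattice enters only through the two scales (21) and the number $n$. The divergence of the rate disappears, the $|t-t_c|^{-1/2}$ law describes only the stage after the jump, and there is no slow approach from above. For the values $N_c\sim10$–$30$ estimated in [3], formula (33) suggests that the jump is spread over about half of the critical energy. We have not estimated the corrections at such moderate $N$.

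If a stable range lies above a critical energy, then $\kappa<0$, and (18) and (31) establish the accelerating approach predicted in [1]. The burst that follows is not covered by our proof, and neither are degenerate zeros or energies deep inside an unstable range. As in [1], we omitted interactions linear and cubic in the phonon coordinates. Condition (2) also excludes the band-edge singularities of the perfect one-dimensional chain.
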